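\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{Learning about Informativeness: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An observer watches agents act in sequence and wants to know whether their
private signals are informative or pure noise. Huang (2024) proves that he
finds out almost surely if the noise has fatter tails than the informative
signals, and that this fails if it has thinner tails. We give a self-contained
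proof of about one page. It rests on the fact that no agent gains by always
dissenting, always imitating, or following her signal alone. The proof needs
neither the symmetry assumption nor the density assumption of the original,
and it confirms Huang's conjecture about bounded signals.
\end{abstract}

\maketitle

\section{Introduction}

People who learn from one another may come to agree because they are well
informed, or because they have all been reacting to noise. Can someone who sees
only their choices tell which has happened? \citet{huang} asks this question in
the sequential social learning model with unbounded signals. Her main theorem
answers it in terms of tails: an outside observer learns whether the source of
the signals is informative when noise has fatter tails than informative signals,
and such learning fails when noise has thinner tails.

In this paper we give a short proof of that theorem (Theorem~\ref{thm:main}).
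The original proof reduces every eventual consensus to one that begins with the
first agent. This requires comparing paths of the public belief that start from
different priors, which is where most of the work lies. We avoid the reduction.
Only countably many action sequences end in a consensus, so we can treat them
one at a time, and along a fixed sequence the agents use the same cutoffs
whichever source generates their signals.

What remains is one inequality (Lemma~\ref{lem:persist}). Under an informative
source, once an agent acts correctly, all her successors do so with probability
at least $\delta$, the total variation distance between the two informative
signal distributions. We obtain this by comparing the equilibrium strategy with
three simple deviations. The inequality shows that an informative source
produces a consensus, and it also supplies the convergent and the divergent
series to which the two tail conditions are applied.

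We assume no result from the social learning literature. The only outside facts
we use are L\'evy's zero--one law and the convergence test for infinite
products. The argument also shows that learning is equivalent to perpetual
disagreement under noise even when signals are bounded
(Proposition~\ref{prop:disagree}), as Huang conjectures in her conclusion.

\subsection*{Related Literature}
The underlying model is that of \citet{banerjee}, \citet{bhw} and \citet{ss}.
The closest work is \citet{huang}, whose proof is the only earlier one we know.
Theorem~\ref{thm:main} and the unbounded case of
Proposition~\ref{prop:disagree} are hers, under two additional assumptions. We
also keep two ideas from her proof: the observer tests the source by whether a
consensus forms, and the tail conditions enter through a comparison of series.
Series of this kind are used by \citet{abmpt} to study immediate herds among
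misspecified agents. A related comparison, along a single infinite history,
appears in the working-paper version of \citet[Lemma~SA.1]{kllr}.

The qualitative content of Lemma~\ref{lem:persist} is known. \citet{ss} prove
by martingale methods that herds form. \citet{hmt} bound the number of action
switches using the fact that a correct action starts a permanent herd with
probability bounded away from zero; see also \citet{rv}. Two of our three
deviations are familiar as well. One yields the overturning principle
\citep{sorensen,ss}, and another is a history-by-history form of the improvement
principle \citep{bf,adlo}. Our contribution is to combine the deviations into a
proof of the lemma in a few lines, with an explicit constant, and to deduce the
whole theorem from it.

\section{Model}

The model is Huang's. A state $\theta$ is uniform on $\{\fg,\fb\}$.
Independently, the source is informative ($\omega=1$) with probability
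$\gamma\in(0,1)$ and uninformative ($\omega=0$) otherwise. Given
$(\omega,\theta)$, the signals $s_1,s_2,\ldots$ are i.i.d.\ in a measurable
space $S$, with law $\mu_\theta$ if $\omega=1$ and $\mu_0$ if $\omega=0$.
Agent $t$ sees $s_t$ and $H_t=(a_1,\ldots,a_{t-1})$, and chooses
$a_t\in\{\fg,\fb\}$ to maximize the probability that $a_t=\theta$.

Fix an equilibrium in pure strategies. For $i\in\{0,\fg,\fb\}$, let $P_i$ be
the law of the action sequence when signals are drawn from $\mu_i$, and let
$P_1=(P_\fg+P_\fb)/2$ be its law given $\omega=1$. A \emph{history} $h$ is a
finite string of actions, and $P_i(h)$ is the probability that play begins with
$h$. We write $ha^n$ for $h$ followed by $n$ copies of the action $a$, and
$ha^\infty$ for $h$ followed by $a$ forever. Thus $P_i(ha^n)$ decreases to
$P_i(ha^\infty)$.

\subsection*{Agents' Behavior}
Suppose that, after $h$, the next agent chooses $\fg$ exactly when her signal
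lies in a measurable set $B\subseteq S$. Then $P_i(h\fg)=P_i(h)\mu_i(B)$, and
the probability that $h$ occurs and she matches the state is
\[
\frac{\gamma}{2}\Big[P_\fg(h)\mu_\fg(B)+P_\fb(h)\big(1-\mu_\fb(B)\big)\Big]
+\frac{1-\gamma}{2}P_0(h).
\]
In equilibrium, $B$ maximizes this expression. Writing
$\Delta(h):=P_\fg(h)-P_\fb(h)$, we therefore have, for every history $h$,
\begin{equation}\label{eq:opt}
\Delta(h\fg)=\max_{B}\big\{P_\fg(h)\mu_\fg(B)-P_\fb(h)\mu_\fb(B)\big\}.
\end{equation}

\subsection*{Information Structure}
The laws $\mu_0,\mu_\fg,\mu_\fb$ are distinct and mutually absolutely
continuous. Hence, for a history $h$, whether $P_i(h)>0$ does not depend on
$i$; if it holds, we call $h$ \emph{possible}. Let
$\ell=\log(d\mu_\fg/d\mu_\fb)$ be the private log-likelihood ratio and $F_i$ its
distribution function under $\mu_i$. Signals are \emph{unbounded} if
$0<F_i(x)<1$ for all $x$ and $i$. The total variation distance between
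$\mu_\fg$ and $\mu_\fb$ is
\[
\delta:=\mu_\fg(\ell>0)-\mu_\fb(\ell>0)>0.
\]

Exchanging the labels $\fg$ and $\fb$ replaces $\ell$ by $-\ell$, preserves
$\delta$, and gives another instance of the model. Every statement we prove for
$\fg$ thus has a counterpart for $\fb$, which we say follows \emph{by
relabeling}. This does not require the distributions to be symmetric.

\subsection*{Asymptotic Learning of Informativeness}
The observer's belief is $q_t=\Prob[\omega=1\mid H_t]$. \emph{Asymptotic
learning of informativeness} holds if $q_t\to\omega$ almost surely.

\section{Relative Tail Thickness}

Following \citet{huang}, the uninformative signals have \emph{fatter tails} if
there is an $\eps>0$ such that, for all large $x$,
\begin{equation}\label{eq:fat}
F_0(-x)\ge\eps F_\fb(-x)
\quad\text{and}\quad
1-F_0(x)\ge\eps\big(1-F_\fg(x)\big).
\end{equation}
They have \emph{thinner tails} if there is an $\eps>0$ such that one of the two
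inequalities
\begin{equation}\label{eq:thin}
F_0(-x)\le F_\fg(-x)/\eps,
\qquad
1-F_0(x)\le\big(1-F_\fb(x)\big)/\eps
\end{equation}
holds for all large $x$. When the $F_i$ are continuous, relabeling exchanges
the two inequalities in each display.

\section{Main Results}

The following is Theorem~1 of \citet{huang}.

\begin{theorem}\label{thm:main}
Let signals be unbounded and $F_0,F_\fg,F_\fb$ continuous. Asymptotic learning
of informativeness holds if the uninformative signals have fatter tails, and
fails if they have thinner tails.
\end{theorem}

Huang assumes in addition that $F_\fg(x)+F_\fb(-x)=1$, which she remarks can be
relaxed, and that $F_\fb$ has a differentiable left tail with
$\limsup_{x\to\infty}F_\fb'(-x)<1$. We use neither assumption.

\subsubsection*{Perpetual Disagreement}
Let $C$ be the set of eventually constant action sequences. It is countable,
since each of its elements can be written as $ha^\infty$ with $h$ a history
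ending in $a$. Its complement is the event of \emph{perpetual disagreement}.
The next result requires neither unbounded signals nor continuity.

\begin{proposition}\label{prop:disagree}
Asymptotic learning of informativeness holds if and only if $P_0(C)=0$.
\end{proposition}

\section{Analysis}

This section states the one lemma we need and explains its role. Complete
proofs are in the appendix.

\subsection{Persistence of Correct Actions}

\begin{lemma}[Persistence]\label{lem:persist}
If a history $h$ ends in the action $a$, then
$P_a(ha^\infty)\ge\delta P_a(h)$.
\end{lemma}

The reason is that a rational agent who breaks a run of $\fg$'s must be right
at least as often as she is wrong. Each opportunity to dissent therefore removes
at least as much probability from the run in the bad state as in the good
state. So the gap $\Delta$ never shrinks along the run, and the probability of
the run in the good state never falls below this gap.

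\subsection{Proof Sketch of Theorem~\ref{thm:main}}
By the lemma, an informative source leads to a consensus, and it gives positive
probability to every consensus sequence that noise does. This yields
Proposition~\ref{prop:disagree}. Now fix a sequence $h\fg^\infty$, and let $r_n$
be the public log-likelihood ratio after $h\fg^n$. The sequence has positive
probability under $P_i$ exactly when $\sum_nF_i(-r_n)$ is finite. By the lemma,
this series converges for $i=\fg$. That forces $r_n\to\infty$, which in turn
forces the series to diverge for $i=\fb$. The tail conditions compare the
series for $i=0$ with one or the other of these two.

\section{Discussion}

\subsection{Comparison with the Original Proof}
The proof in \citet{huang} uses her Lemmas~1--7, Claim~1, and Propositions~1, 5
and~7. It also imports the correct-herding theorem of \citet{ss} and two lemmas
of \citet{rv} on the growth of the public belief. Because we never compare two
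belief paths, we have no use for stationarity, for those growth lemmas, for the
eventual monotonicity of the updating map, or for the fact that the possibility
of immediate agreement does not depend on the prior. The density assumption is
there to secure monotonicity, and so it is no longer needed.

The correct-herding theorem becomes a by-product. Under the hypotheses of
Theorem~\ref{thm:main}, the appendix shows that $P_\fb(C)=1$ and that $P_\fb$
gives probability zero to each sequence that is eventually $\fg$. Hence
$a_t\to\fb$ almost surely under $P_\fb$, and by relabeling $a_t\to\fg$ almost
surely under $P_\fg$.

\subsection{Correlated States}
Huang notes that $\theta$ need only be uniform conditional on $\omega=0$. Our
proof covers this case too. If $\Prob[\theta=\fg\mid\omega=1]=\pi\in(0,1)$,
weight $P_\fg$ by $\pi$ and $P_\fb$ by $1-\pi$ in \eqref{eq:opt} and in the
definitions of $P_1$, $\Delta$ and the public log-likelihood ratio. The weight
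cancels in Lemma~\ref{lem:persist}, and the other steps change only by constant
factors.

\section{Conclusion}

Huang's theorem follows from the optimality condition \eqref{eq:opt} and the
countability of the set of consensus sequences. Unbounded signals are needed
only in the last step, where the tails are compared. Like the original, our
proof relies on agents being indifferent between the actions under an
uninformative source, since this is what keeps $\mu_0$ out of \eqref{eq:opt}.
It gives no rate for the observer's learning.

\appendix

\section{Omitted Proofs From the Main Text}

We use two textbook facts. L\'evy's zero--one law states that
$\Prob[E\mid H_t]\to\mathbf{1}_E$ almost surely for every event $E$ determined
by the action sequence \citep[Theorem~14.2]{williams}. The product test states
that, for $u_n\in[0,1)$, we have $\prod_n(1-u_n)>0$ if and only if
$\sum_nu_n<\infty$ \citep[Theorem~15.5]{rudin}.

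\begin{proof}[Proof of Lemma~\ref{lem:persist}]
By relabeling, assume $a=\fg$. We make three choices of $B$ in \eqref{eq:opt}.
Taking $B=\varnothing$ shows that $\Delta\ge0$ at every history ending in
$\fg$, so $P_\fb(h)\le P_\fg(h)$. Taking $B=\{\ell>0\}$ then gives
$\Delta(h\fg)\ge\delta P_\fg(h)$. Taking $B=S$ gives
$\Delta(h\fg^{n+1})\ge\Delta(h\fg^n)$ for every $n$. Hence, for all $n\ge1$,
\[
P_\fg(h\fg^n)\ge\Delta(h\fg^n)\ge\Delta(h\fg)\ge\delta P_\fg(h).
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disagree}]
\emph{(If direction)} Let $h$ range over the histories whose last two actions
are $\fb\fg$. The sequences $h\fg^\infty$ are distinct, so
Lemma~\ref{lem:persist} gives
\[
\sum_hP_\fg(h)\le\frac1\delta\sum_hP_\fg(h\fg^\infty)\le\frac1\delta.
\]
The left side is the expected number of switches from $\fb$ to $\fg$ under
$P_\fg$. A sequence outside $C$ has infinitely many such switches, so
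$P_\fg(C)=1$. By relabeling, $P_\fb(C)=1$. Thus, if $P_0(C)=0$, then
$\omega=\mathbf{1}_C$ almost surely, and $q_t\to\omega$ by L\'evy's zero--one
law.

\emph{(Only-if direction)} Suppose $P_0(C)>0$. As $C$ is countable, $P_0(z)>0$
for some $z=ha^\infty$ with $h$ ending in $a$. The history $h$ is then
possible, so $P_1(z)>0$ by Lemma~\ref{lem:persist}. With positive probability,
$\omega=0$ and the action sequence is $z$. On this event Bayes' rule gives
$q_t\ge\gamma P_1(z)>0$ for all $t$, so learning fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a possible history $h$, let $r(h)=\log\big(P_\fg(h)/P_\fb(h)\big)$. The
objective in \eqref{eq:opt} equals
$\int_B\big(P_\fg(h)\ee^{\ell}-P_\fb(h)\big)\,d\mu_\fb$. Ties have probability
zero by continuity, so after $h$ the agent almost surely chooses $\fg$ exactly
when $\ell>-r(h)$. Since signals are unbounded, it follows by induction that
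every history is possible.

Fix any history $h$ ending in $\fg$ and put $r_n=r(h\fg^n)$. For
$i\in\{0,\fg,\fb\}$ we have
$P_i(h\fg^\infty)=P_i(h)\prod_{n\ge0}\big(1-F_i(-r_n)\big)$, so by the product
test
\begin{equation}\label{eq:test}
P_i(h\fg^\infty)>0
\quad\Longleftrightarrow\quad
\sum_nF_i(-r_n)<\infty.
\end{equation}
Lemma~\ref{lem:persist} and \eqref{eq:test} give $\sum_nF_\fg(-r_n)<\infty$.
Since $F_\fg$ is nondecreasing and strictly positive, $r_n\to\infty$. Therefore
$P_\fb(h\fg^n)\le\ee^{-r_n}\to0$, and \eqref{eq:test} gives
$\sum_nF_\fb(-r_n)=\infty$.

\emph{(Fatter tails)} As $r_n\to\infty$, the first inequality in \eqref{eq:fat}
gives $\sum_nF_0(-r_n)=\infty$, so $P_0(h\fg^\infty)=0$. Since $h$ was
arbitrary, every sequence that is eventually $\fg$ is $P_0$-null. By
relabeling, so is every sequence that is eventually $\fb$. As $C$ is countable,
$P_0(C)=0$, and learning holds by Proposition~\ref{prop:disagree}.

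\emph{(Thinner tails)} By relabeling, assume that the first inequality in
\eqref{eq:thin} holds for all large $x$. As $r_n\to\infty$, it gives
$\sum_nF_0(-r_n)<\infty$. So $P_0(C)\ge P_0(h\fg^\infty)>0$, and learning fails
by Proposition~\ref{prop:disagree}.
\end{proof}

\end{document}
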